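\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{co-NP}}
\newcommand{\cut}{\mathbin{\backslash\!\backslash}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}

\title{Fibredness of 3-manifolds has linear-size certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that fibredness of a compact $3$-manifold with $t$ tetrahedra, orientable or not, can be certified with $O(t)$ bits and decided in time $2^{O(t)}$. Both bounds are optimal under the exponential time hypothesis. We also certify non-fibredness of irreducible orientable manifolds with first Betti number one, and prove a conditional superpolynomial lower bound for first Betti number two.
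\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a compact connected $3$-manifold. A non-zero class $\varphi\in H^1(M;\Q)$ is \emph{fibred} if one of its multiples is induced by a fibration $M\to S^1$, and $M$ is \emph{fibred} if it has such a class. Baroni \cite{Bar} has recently shown that fibredness of an orientable $3$-manifold, given by a triangulation with $t$ tetrahedra, lies in \NP. His certificates have polynomial length, so searching through them takes time $2^{\mathrm{poly}(t)}$. This leaves open how long a certificate needs to be, and whether a negative answer can be certified too. Our main result addresses the first question.

\begin{theoremintro}\label{thm:A}
There is a polynomial-time verifier with the following property. Given a triangulation with $t$ tetrahedra of a compact connected $3$-manifold $M$, not necessarily orientable, and a subspace $V\subseteq H^1(M;\Q)$, it accepts some certificate of $O(t)$ bits if and only if $V$ contains a fibred class.
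\end{theoremintro}

The choice $V=H^1(M;\Q)$ gives fibredness of $M$, and a line $V$ gives fibredness of a prescribed class. The bound on the certificate does not depend on $V$. Trying all certificates decides fibredness of $M$ in time $2^{O(t)}$ and polynomial space. For a prescribed class we can also certify negative answers.

\begin{theoremintro}\label{thm:B}
Consider the problem of deciding whether a given class on a triangulated compact connected $3$-manifold $M$ is fibred.
\begin{enumerate}
\item If $M$ is $\mathbb{P}^2$-irreducible, a negative answer can be certified in polynomial time.
\item For unrestricted $M$, the problem lies in $\NP\cap\coNP$ if and only if $3$-sphere recognition lies in \coNP.
\end{enumerate}
The same statements hold for fibredness of manifolds with $b_1(M)=1$.
\end{theoremintro}

Zentner \cite{Zen} placed $3$-sphere recognition in \coNP{} under the generalised Riemann hypothesis. Baldwin and Sivek \cite{BS} have weakened this assumption to the quasi-Riemann hypothesis for Dedekind zeta functions, for which they report a claimed formal proof. Part 1 uses neither hypothesis. The next result measures how sharp the first two are.

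\begin{theoremintro}\label{thm:C}
From a $3$-CNF formula with $n$ variables and $m$ distinct clauses one can construct each of the following manifolds, so that it is fibred if and only if the formula is satisfiable:
\begin{enumerate}
\item in polynomial time, a compact orientable $3$-manifold with $O(n+m)$ tetrahedra;
\item in time $2^{O(\sqrt n)}$, a closed orientable $3$-manifold with $b_1=2$.
\end{enumerate}
\end{theoremintro}

The exponential time hypothesis says that $3$-SAT cannot be solved in time $2^{o(n)}$, and we may take $m=O(n)$ here \cite{IPZ}. Under this hypothesis, part 1 rules out certificates of $o(t)$ bits and algorithms running in time $2^{o(t)}$. Part 2 rules out time $t^{o(\log t)}$ even when $b_1=2$. Under the nondeterministic version of the hypothesis \cite{CGI}, which excludes proofs of unsatisfiability checkable in time $2^{o(n)}$, part 2 shows that fibredness is not in \coNP{} when $b_1=2$.

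Besides \cite{Bar}, the closest earlier results are these:
\begin{enumerate}
\item Tollefson and Wang \cite{TW} and Cooper and Tillmann \cite{CT} study the Thurston norm ball through normal surfaces, and the latter give an algorithm to find its fibred faces;
\item Schleimer \cite{Sch}, building on an algorithm of Casson, places in \NP{} the recognition of the $3$-sphere and of closed orientable irreducible atoroidal surface bundles;
\item Lackenby \cite{Lac} certifies the Thurston norm of a class, irreducibility, and product sutured manifolds in polynomial time.
\end{enumerate}

The obstacle to Theorem~\ref{thm:A} is the cost of writing down normal surfaces. One surface may need a quadratic number of bits, and Schleimer's certificate for the $3$-sphere alone can list a linear number of them. Our certificate lists no surfaces. It records which types of normal disc occur, and the verifier finds suitable surfaces by linear programming. As in \cite{Bar}, the fibre may have exponentially large genus, and we use the decomposition of its complement into guts and parallelity bundle. Here we delete the large parts of the bundle and test what remains by doubling it twice. Section~\ref{sec:overview} gives a fuller outline.

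Two natural questions are not answered here. We do not obtain a deterministic polynomial-time algorithm for a prescribed class, which would also recognise the $3$-sphere in polynomial time. Nor do we have an upper bound matching part 2 of Theorem~\ref{thm:C}.

\paragraph{Conventions and notation.}
\begin{itemize}
\item We work in the PL category and use the Poincar\'e conjecture freely.
\item Cohomology is rational unless stated otherwise. Classes, and spanning sets of subspaces, are given as cocycles written in binary.
\item We write $[F]$ for the class dual to a transversely oriented surface $F$, and $M\cut F$ for $M$ cut along $F$.
\item The constants in $O(\cdot)$ are absolute. In particular we may subdivide a triangulation to make it simplicial.
\end{itemize}

\section{Surfaces in triangulated 3-manifolds}

\subsection{Fibred classes}

\begin{theorem}[Stallings \cite{Sta}]\label{thm:stallings}
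Let $M$ be a compact connected $3$-manifold whose boundary components all have Euler characteristic zero. A non-zero homomorphism $\varphi\colon\pi_1(M)\to\Z$ is fibred if and only if its kernel is finitely generated.
\end{theorem}

The classical statement assumes $\mathbb{P}^2$-irreducibility; see \cite[Chapter 11]{Hem}. In general, a finitely generated kernel forces the orientation cover to be prime. So either $M$ is $\mathbb{P}^2$-irreducible, or it is covered by $S^2\times S^1$ and is an $S^2$-bundle or an $\RP^2$-bundle over the circle \cite{Tol}.

A boundary component of non-zero Euler characteristic excludes fibredness, so we assume that there is none.

\begin{lemma}[Reduction to closed orientable manifolds]\label{lem:closed}
From a triangulation of $M$ with $t$ tetrahedra we can construct, in polynomial time, a closed orientable manifold $M^*$ with $O(t)$ tetrahedra and a map $M^*\to M$ such that a class on $M$ is fibred if and only if its pull-back is. If $M$ is $\mathbb{P}^2$-irreducible, then $M^*$ is irreducible or $S^2\times S^1$.
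\end{lemma}
\begin{proof}
Pass to the orientation cover if $M$ is non-orientable, and then double along the boundary if it is non-empty. The first step replaces a kernel by a subgroup of finite index. In the second step, a fibration doubles to a fibration. Conversely, the kernel on the double retracts onto the original kernel. Now apply Theorem~\ref{thm:stallings}. For the last claim, an irreducible orientable manifold with toroidal boundary is a solid torus or has incompressible boundary.
\end{proof}

We write $x$ for the Thurston seminorm.

\begin{theorem}[Thurston \cite{Thu}]\label{thm:thurston}
Let $M$ be compact and orientable, with empty or toroidal boundary. Then $x(\varphi)=\max_e e(\varphi)$, where $e$ ranges over the vertices of the dual ball, a finite symmetric set of integral functionals. If $\varphi$ is fibred and $x(\varphi)>0$, then only one $e$ attains the maximum at $\varphi$, and every class at which this $e$ is the only maximiser is fibred.
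\end{theorem}

If instead $\varphi$ is fibred and $x(\varphi)=0$, then $\pi_1(M)$ is polycyclic. All its subgroups are finitely generated, so every non-zero class is fibred.

\begin{lemma}[Surfaces disjoint from a fibred class]\label{lem:lift}
Let $M$ be closed and oriented, and let $\varphi$ be a primitive fibred class whose fibre $\Phi$ has positive genus. Let $F$ be a connected oriented surface in $M$ with $[F]\ne0$ and $\varphi|_F=0$. Then $[F]=\pm\varphi$. If $F$ is incompressible, or has genus at most that of $\Phi$, then $F$ is a fibre.
\end{lemma}
\begin{proof}
The surface lifts to the cyclic cover $\Phi\times\R$, where it is connected, embedded and homologically non-trivial. It therefore represents $\pm[\Phi]$. The projection $F\to\Phi$ has degree $\pm1$, so it is onto on $\pi_1$, and under either hypothesis it is an isomorphism on $\pi_1$. Two consecutive lifts of $F$ cobound a copy of $M\cut F$, which is a product by \cite[Proposition 3.1]{Wal}.
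\end{proof}

\subsection{Normal surfaces}\label{sec:normal}

A normal surface $F$ is recorded by its vector $v_F\in\Z_{\ge0}^{7t}$. Its \emph{weight} $w(F)$ is the number of points in which it meets the edges, and its \emph{support} is the set of disc types that it uses. A set $\sigma$ of disc types is \emph{admissible} if it contains at most one quadrilateral type in each tetrahedron. For such $\sigma$, let $C_\sigma$ be the cone of non-negative solutions of the matching equations that vanish outside $\sigma$. Its integer points are normal surfaces. We use the following standard facts.
\begin{itemize}
\item Weight and Euler characteristic are linear functions on $C_\sigma$. The mod $2$ homology class of the boundary is additive.
\item The primitive integer vector on an extreme ray of $C_\sigma$ is a connected surface, since the vector of a component would lie on the same ray. These surfaces, and all fundamental surfaces, have weight $2^{O(t)}$ \cite[Lemma 6.1]{HLP}.
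\item The algorithm of Agol, Hass and Thurston \cite{AHT} lists the components of $F$ with their multiplicities, in time polynomial in $t$ and $\log w(F)$. Applied to the two-sheeted cover of $F$ by transverse orientations, it decides whether a component is two-sided. If so, it gives the algebraic intersection number with each edge, and hence the dual class up to sign.
\end{itemize}

An oriented incompressible surface $F$ in a closed oriented irreducible manifold is \emph{taut} if it is non-empty, realises the Thurston norm of its class, and no non-empty union of its components is null-homologous. It is \emph{lw-taut} if it has least weight among the taut surfaces in its class.

\begin{theorem}[Tollefson--Wang {\cite[\S2, Theorem 3.3, Corollary 3.4]{TW}}]\label{thm:TW}
Let $M$ be closed, oriented and irreducible. Every non-zero integral class is represented by an lw-taut normal surface $F$. If $\sigma$ is the support of $F$, then the non-empty surfaces in $C_\sigma$ can be oriented, compatibly with $F$, so that they are all lw-taut, their classes are given by a linear map $\eta\colon C_\sigma\to H^1(M;\R)$, and $x\circ\eta$ is linear on $C_\sigma$.
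\end{theorem}

A \emph{vertex surface} is the smallest two-sided surface on an extreme ray.

\begin{theorem}[Jaco--Tollefson {\cite[Corollary 6.8]{JT}}]\label{thm:JT}
Let $N$ be compact, orientable, irreducible and boundary-irreducible. Let $\sigma$ be the support of an essential normal annulus of least weight in its isotopy class. Then every vertex surface of $C_\sigma$ is an essential annulus or an essential torus.
\end{theorem}

\subsection{Crushing}

In this subsection triangulations are closed and orientable. A normal sphere is \emph{trivial} if it is a vertex link. A triangulation is \emph{$0$-efficient} if all its normal spheres are trivial; its components are then irreducible.

\begin{theorem}[Jaco--Rubinstein \cite{JR}; see {\cite[\S1.1]{Bur}}]\label{thm:crush}
Crushing a non-trivial normal sphere takes polynomial time. It removes exactly those tetrahedra in which the sphere has a quadrilateral, and reglues the others. The manifold changes by undoing connected sums and deleting copies of $S^3$, $S^2\times S^1$, $\RP^3$ and $L(3,1)$.
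\end{theorem}

If a non-trivial normal sphere exists, then one of weight $2^{O(t)}$ exists. Indeed, its support $\sigma$ misses a triangle at every vertex, and $\chi$ is positive on some extreme ray of $C_\sigma$. The vertex surface on this ray is a non-trivial sphere. Repeated crushing therefore reaches a $0$-efficient triangulation through a sequence of spheres with polynomial total description.

\begin{theorem}[Rubinstein, Thompson \cite{Tho}, Schleimer \cite{Sch}]\label{thm:octagon}
A $0$-efficient triangulation of $S^3$ contains an almost normal sphere with one octagon; see \cite[Proposition 5.12]{JR}. There is a polynomial-time test that takes a triangulated homology sphere and the vector of an almost normal sphere in it. The test accepts only if the manifold is $S^3$, and it always accepts if the triangulation is $0$-efficient.
\end{theorem}

The next observation comes from the proof of \cite[Proposition 5.1]{JR}.

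\begin{lemma}[Triangulations with several vertices]\label{lem:edge}
Given a connected triangulation with at least two vertices, in polynomial time we can either find a non-trivial normal sphere or conclude that the manifold is $S^3$.
\end{lemma}
\begin{proof}
Choose an edge $e$ with distinct endpoints, and normalise the boundary of a regular neighbourhood of $e$. This sphere has linear weight, so normalisation takes polynomial time. It consists of isotopies, compressions and the removal of spheres inside tetrahedra, all away from $e$. Suppose that every resulting normal sphere is trivial. Then each resulting or removed sphere bounds a ball that misses $e$. Two such balls are disjoint or nested, so this property survives undoing a compression. The original sphere thus bounds a ball on both sides.
\end{proof}

\section{Guts and parallelity bundles}

A \emph{sutured manifold} is a compact oriented $3$-manifold $N$ with a decomposition $\partial N=R_-\cup\gamma\cup R_+$. Here $R_-$ and $R_+$ are disjoint surfaces, and $\gamma$ is a possibly empty union of annuli, each joining $R_-$ to $R_+$. It is a \emph{product} if it has the form $R\times[0,1]$ with $\gamma=\partial R\times[0,1]$. Gluing products along components of $\gamma$, respecting $R_\pm$, gives a product. Conversely, disjoint incompressible annuli joining $R_-$ to $R_+$ in a product are isotopic to vertical ones \cite{Wal}, so they cut it into products.

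\subsection{Cutting along a normal surface}

The regions between parallel normal discs form the \emph{parallelity bundle} of the complement of a normal surface. The rest is the \emph{guts}. The following is an application of \cite{AHT}; see \cite[\S9]{Lac} and \cite[\S\S2--3]{Bar}.

\begin{proposition}[Computing guts and parallelity bundle]\label{prop:guts}
Let $F$ be a connected two-sided normal surface in a compact orientable manifold $M$ with $t$ tetrahedra. Then $M\cut F=X\cup Y$, where $Y$ is an interval bundle over a compact surface with horizontal boundary in the two copies of $F$, and $X$ has a cell structure of size $O(t)$ in which $X\cap Y$ is a union of vertical squares. In time polynomial in $t$ and $\log w(F)$ we can compute $X$ and, for each component of $Y$, the topological type of its base, the copies of $F$ that it meets, and the way it is attached to $X$.
\end{proposition}

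From this data we can rebuild any component of $Y$. Divide the boundary of its base into one edge for each attaching square and one for each arc coming from $\partial M$. Extend this to a triangulation of the base, take prisms over the triangles, and subdivide. If the base has $k$ boundary edges and Euler characteristic $\chi$, this costs $O(k+|\chi|)$ tetrahedra. In particular, if $F$ is an annulus, the horizontal boundary of $Y$ is planar, and we obtain a triangulation of $M\cut F$ with $O(t)$ tetrahedra.

\subsection{Deleting the large parallelity components}

\begin{proposition}[A small model for the complement of a fibre]\label{prop:trim}
There is a polynomial-time algorithm that takes a closed oriented manifold $M$ with $t$ tetrahedra and a connected, two-sided, non-separating normal surface $F$ of positive genus. Either it correctly reports that $F$ is not a fibre, or it outputs a connected sutured manifold $N$ with $O(t)$ tetrahedra and connected $R_\pm$, such that $F$ is a fibre if and only if $N$ is a product. If $M$ is irreducible and $F$ is incompressible, then $N$ is irreducible and $R_\pm$ are incompressible.
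\end{proposition}
\begin{proof}
Let $M'=M\cut F$, with boundary components $F_-$ and $F_+$. Consider a component of $Y$ whose base is not planar.

Suppose that its horizontal boundary lies in one of the two copies, say $F_+$; this is automatic when the base is non-orientable. Over a non-separating curve in the base lies an annulus or M\"obius band with boundary in $F_+$, and some closed curve meets it exactly once. Hence $H_2(M',F_+;\Z/2)\ne0$. So $M'$ is not a product, and we report that $F$ is not a fibre.

Otherwise every such component is a product $\Sigma_i\times[0,1]$ running from $F_-$ to $F_+$. Choose a subsurface $Z_i\subset\Sigma_i$ with one boundary circle that carries all the genus. Let $N$ be the result of deleting all the $Z_i\times[0,1]$ from $M'$, with sutures $\partial Z_i\times[0,1]$. Then $N$ and $R_\pm$ are connected. The bases that remain are planar and have $O(t)$ boundary edges in total, so we can triangulate $N$ with $O(t)$ tetrahedra.

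If $N$ is a product, then so is $M'$. Conversely, let $M'$ be a product. If every suture is incompressible in $M'$, then $N$ is a product. If not, the two boundary curves of some suture bound discs in $F_-$ and $F_+$. As $Z_i$ has positive genus, these discs are the complements of the two ends of $Z_i\times[0,1]$. Then only one piece was deleted, and $\partial N$ is a sphere. Since $M'$ is irreducible, $N$ is a ball with one suture, which is a product.

For the last claim, $M'$ is irreducible with incompressible boundary. A ball in the interior of $M'$ cannot contain a deleted piece, and a disc in $F_\pm$ cannot contain one of its ends.
\end{proof}

\subsection{Products and free groups}

For a connected sutured manifold $N$, let $W$ be the double of $N$ along $R_+$, and let $Q$ be the double of $W$ along its whole boundary. Thus $Q$ is a closed orientable manifold made of four copies of $N$.

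\begin{lemma}[Recognising products by doubling]\label{lem:double}
Suppose that $\gamma\ne\emptyset$. Then $N$ is a product if and only if $R_+$ and $R_-$ are connected,
\[
b_1(R_+)=b_1(R_-)=b_1(N)=b_1(Q),
\]
and $\pi_1(Q)$ is free.
\end{lemma}
\begin{proof}
If $N$ is a product, then $W$ is a handlebody and the conditions hold.

Conversely, let $k$ be the common Betti number. Folding gives retractions $\pi_1(Q)\to\pi_1(W)\to\pi_1(N)$. So $\pi_1(N)$ is a subgroup of a free group, and is free of rank $k$. The composite is a surjection between free groups of rank $k$, hence an isomorphism. It follows that $\pi_1(W)\to\pi_1(N)$ is injective.

Now $\pi_1(W)$ is the amalgam of two copies of $\pi_1(N)$ over the image of $\pi_1(R_+)$. Folding such an amalgam is injective only when the amalgamated subgroup is the whole group. Hence $\pi_1(R_+)\to\pi_1(N)$ is onto, and it is an isomorphism because both groups are free of rank $k$.

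The boundary of $N$ is connected of genus $k$, and $\pi_1(N)$ is free of rank $k$, so $N$ is a handlebody. By \cite[Theorem 10.2]{Hem}, or directly if $k=0$, the pair $(N,R_+)$ is homeomorphic to $(R_+\times[0,1],R_+\times\{1\})$. Finally, $\gamma$ is a boundary collar of the complement of $R_+$ in $\partial N$, and collars are unique up to isotopy.
\end{proof}

\section{The certificate}

\subsection{Overview of the certificate}\label{sec:overview}

For a closed orientable manifold, the certificate has three parts, each with a bounded number of bits per tetrahedron.

The first part is the support of a fibre. From it the verifier finds a fibre, possibly a different one, and builds the small sutured manifold $N$ of Proposition~\ref{prop:trim}. The second part is needed only when $N$ has no sutures. It is the support of a vertical annulus, along which the verifier cuts. The third part shows that the manifold $Q$ of Lemma~\ref{lem:double} has free fundamental group. It consists of one quadrilateral type for each tetrahedron of $Q$.

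This single labelling has to steer a whole sequence of crushing operations. Two facts make that possible. The tetrahedra in which a sphere has quadrilaterals disappear when it is crushed, so their labels are needed only once. Moreover, if the sphere is optimal among \emph{all} labellings, then the labels intended for later spheres cannot lead the verifier to a different one.

\subsection{Free fundamental groups}

\begin{proposition}[One label per tetrahedron]\label{prop:free}
There is a polynomial-time verifier that takes a closed orientable triangulated manifold $Q$ and a choice $\ell$ of one quadrilateral type in each tetrahedron. It accepts for some $\ell$ if and only if $\pi_1(Q)$ is free.
\end{proposition}
\begin{proof}
The verifier first checks that $H_1(Q;\Z)$ is torsion-free. No summand of $Q$ then contains a projective plane. It maintains a triangulation whose tetrahedra are some of the original ones, and accepts when this is empty. In each round it treats the component $\mathcal K$ containing the first remaining tetrahedron, as follows.
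\begin{enumerate}
\item If $\mathcal K$ has several vertices, apply Lemma~\ref{lem:edge}. Crush the sphere found, or delete $\mathcal K$ if it was recognised as $S^3$.
\item Otherwise, for each triangle type $z$, let $P_z(\ell)$ be the polyhedron of non-negative solutions $v$ of the matching equations of $\mathcal K$ that use only the quadrilaterals in $\ell$ and satisfy $v_z=0$ and $\chi(v)=1$. If one of these is non-empty, take the first such $z$ and the lexicographically least $v\in P_z(\ell)$. This point is a vertex of $P_z(\ell)$, so it spans an extreme ray of the corresponding cone. The primitive vector on this ray is a connected surface with positive Euler characteristic, and is not the vertex link. It is a non-trivial sphere; crush it.
\item If all the $P_z(\ell)$ are empty, check that $\mathcal K$ is a homology sphere. For each $z$, each tetrahedron and each octagon type in it, replace the quadrilateral coordinate of that tetrahedron by an octagon coordinate $o$, and replace the equation $\chi=1$ by $\chi-o=1$. If the resulting polyhedron is non-empty, find a vertex and the primitive vector on its ray. If this is an almost normal sphere that passes the test of Theorem~\ref{thm:octagon}, delete $\mathcal K$. If no choice succeeds, reject.
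\end{enumerate}
The linear programs in steps 2 and 3 go back to Casson. Each round takes polynomial time and removes a tetrahedron. By Theorem~\ref{thm:crush} and the homology check, acceptance shows that $Q$ is a connected sum of copies of $S^2\times S^1$, possibly of none.

Now suppose that $\pi_1(Q)$ is free. We define a run without labels. It follows the same rules, except that in step 2 it uses the union $P_z$ of the $P_z(\ell)$ over all $\ell$. A finite union of polyhedra in the non-negative orthant has a lexicographically least point, so this makes sense. When step 2 selects $v$, we label each tetrahedron in which $v$ has a quadrilateral by the type of that quadrilateral. These are exactly the tetrahedra that are then removed.

If every $P_z$ is empty, then $\mathcal K$ is $0$-efficient, because a non-trivial normal sphere misses some triangle type. It is irreducible with free fundamental group, so it is $S^3$. We choose an almost normal sphere with one octagon, label the tetrahedra of $\mathcal K$ compatibly with its quadrilaterals, and delete $\mathcal K$. Labels not specified by these rules are arbitrary. Each tetrahedron is removed once, so we obtain a single labelling $\ell$.

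By induction on the rounds, the verifier with labelling $\ell$ reproduces this run. Step 1 ignores the labels. In step 2 we have $P_z(\ell)\subseteq P_z$ for every $z$, and the pair $(z,v)$ selected without labels satisfies $v\in P_z(\ell)$. So the verifier selects the same pair.

In step 3, the chosen almost normal sphere misses some triangle type, so one of the polyhedra is non-empty. Any vertex of it gives a connected surface with $\chi>o\ge0$. This is a sphere with at most one octagon. It has exactly one, since $\mathcal K$ is $0$-efficient and the surface is not the vertex link. The test of Theorem~\ref{thm:octagon} therefore succeeds.
\end{proof}

\subsection{Product sutured manifolds}

\begin{proposition}[Linear-size certificates for products]\label{prop:product}
Let $N$ be a connected sutured manifold with $s$ tetrahedra. If $\gamma=\emptyset$, assume that $R_\pm$ are connected and of positive genus. That $N$ is a product can be certified with $O(s)$ bits, verifiable in polynomial time.
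\end{proposition}
\begin{proof}
If $\gamma\ne\emptyset$, combine Lemma~\ref{lem:double} with Proposition~\ref{prop:free}, noting that $Q$ has $O(s)$ tetrahedra.

If $\gamma=\emptyset$, the certificate begins with an admissible set $\sigma$. The verifier checks that $C_\sigma$ is a ray, and that its vertex surface $A$ is an annulus joining $R_-$ to $R_+$. It triangulates $N\cut A$ with $O(s)$ tetrahedra, taking the two copies of $A$ as sutures. It then applies the first case to each component. If these are products, then so is $N$.

Conversely, let $N$ be a product. A vertical annulus over an essential curve is isotopic to a normal annulus of least weight. Its vector is a non-negative combination of vertex surfaces, one of which has boundary. By Theorem~\ref{thm:JT}, that one is an essential annulus, and hence vertical. Its support is a suitable $\sigma$.
\end{proof}

\subsection{Recovering a fibre from its support}

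\begin{proposition}[A fibre from its support]\label{prop:support}
There is a polynomial-time algorithm that takes a closed oriented triangulated manifold $M$, a subspace $V\subseteq H^1(M)$ and an admissible set $\sigma$, and either fails or outputs a connected normal surface. If $V$ contains a fibred class whose fibre has positive genus, then for some $\sigma$ the output is a fibre with class in $V$.
\end{proposition}
\begin{proof}
Let $\varphi\in V$ be such a class, chosen primitive. The manifold $M$ is irreducible. Let $G$ be an lw-taut normal surface in the class $\varphi$, let $\sigma$ be its support, and let $\eta$ be as in Theorem~\ref{thm:TW}. Call a point of $C_\sigma$ \emph{full} if all its coordinates in $\sigma$ are positive.

We claim that $\eta(v)$ is fibred for every full integer point $v$. This class is non-zero by tautness, which suffices if $x(\varphi)=0$. Otherwise let $e$ be the unique maximiser at $\varphi$. The function $x\circ\eta-e\circ\eta$ is linear and non-negative on $C_\sigma$, and vanishes at the full point $v_G$. So it vanishes on all of $C_\sigma$. Write $v=\varepsilon v_G+v'$ with $\varepsilon>0$ and $v'\in C_\sigma$. For every other vertex $e'$ of the dual ball,
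\[
e'(\eta(v))<\varepsilon\,e(\varphi)+x(\eta(v'))=e(\eta(v)).
\]
The claim follows from Theorem~\ref{thm:thurston}.

The class $\eta(v)$ vanishes on every component of the surface $v$, since this surface can be pushed off itself. By Lemma~\ref{lem:lift} and tautness, the components are fibres, and they all have the same class. Thus we can compute $\eta(v)$ up to sign, as the number of components times the class of one of them.

By linear programming, find full integer points $v_0,\dots,v_d$ of polynomial bit length that span $C_\sigma$ linearly. Compute $\eta(v_i)$ and $\eta(v_0+v_i)$ up to sign, and choose a sign for $\eta(v_0)$. As $\eta(v_0)$ and $\eta(v_i)$ are non-zero, only one sign for $\eta(v_i)$ is consistent with additivity. This determines the linear map $\eta$ up to an overall sign.

Finally, find a rational point $v\in C_\sigma$ with $\eta(v)\in V$ whose coordinates in $\sigma$ are at least $1$. This linear program is feasible, because $v_G$ is a solution. Clear denominators and output a component. For an arbitrary $\sigma$ the algorithm attempts the same steps, and fails if one of them cannot be carried out.
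\end{proof}

\subsection{Fibredness has linear-size certificates}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:closed} we may assume that $M$ is closed and oriented. There are two kinds of certificate.

The first is a labelling which shows, by Proposition~\ref{prop:free}, that $\pi_1(M)$ is free. The verifier also checks that $b_1(M)=1$ and $V\ne0$. Such a certificate exists exactly when $M=S^2\times S^1$ and $V$ contains a fibred class.

The second begins with an admissible set $\sigma$. The verifier runs Proposition~\ref{prop:support}, and checks that the resulting surface $F$ is two-sided, has positive genus, and has a non-zero class in $V$. It runs Proposition~\ref{prop:trim}, rejecting unless it obtains a sutured manifold $N$. The rest of the certificate is a certificate from Proposition~\ref{prop:product} that $N$ is a product. Acceptance proves that $F$ is a fibre. Conversely, the three propositions provide such a certificate whenever $V$ contains a fibred class with fibre of positive genus.

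The set $\sigma$ takes $O(t)$ bits. So does the rest, since $N$ has $O(t)$ tetrahedra whatever the weight of $F$.
\end{proof}

\section{Certifying non-fibredness}

In this section certificates have polynomial length. We use two theorems of Lackenby \cite[Theorems 1.5 and 1.6]{Lac}. The value of the Thurston norm on a given class can be certified in polynomial time, and so can the irreducibility of a closed orientable manifold with $b_1>0$.

\begin{proposition}[Certifying non-products]\label{prop:nonproduct}
For $N$ as in Proposition~\ref{prop:product}, there is a polynomial-time verifier that never accepts a product, and that accepts some certificate whenever $N$ is an irreducible non-product with $R_\pm$ incompressible.
\end{proposition}
\begin{proof}
\textbf{When $\gamma\ne\emptyset$.} The conditions of Lemma~\ref{lem:double} other than freeness can be checked directly. Suppose that they hold, so that $\pi_1(Q)$ is not free. The manifold $W$ is irreducible. Cut it along discs into pieces with incompressible boundary. Then $Q$ is a connected sum of the doubles of these pieces and of copies of $S^2\times S^1$. Some piece is not a ball, and its double is irreducible with $b_1>0$.

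Crush $Q$ to a $0$-efficient triangulation. By Theorem~\ref{thm:crush} and the uniqueness of prime decompositions, that double is one of the components. The certificate consists of the spheres that were crushed and a certificate of irreducibility for this component. A closed irreducible summand with $b_1>0$ shows that $\pi_1(Q)$ is not free.

\smallskip
\textbf{When $\gamma=\emptyset$.} We may assume that both maps $H_1(R_\pm;\Z/2)\to H_1(N;\Z/2)$ are isomorphisms, as otherwise $N$ is visibly not a product. Then any properly embedded surface whose boundary on $R_+$ is non-trivial in mod $2$ homology also has non-trivial boundary on $R_-$.

Compute a primitive integral class $a$ on $N$, and pull it back to the double $DN$ by the fold. If $N$ is a product, the pull-back is represented by tori. So if its Thurston norm is positive, a certificate of that norm suffices.

Suppose that the norm is zero. The manifold $DN$ is irreducible, and the class is represented by incompressible tori. Its mod $2$ reduction is non-zero on $R_+$, so one torus meets $R_+$ in a non-trivial mod $2$ class. Isotope this torus to meet $R_\pm$ in essential curves. Its intersection with $N$ is a union of annuli, one of which has non-trivial boundary on $R_+$. That annulus joins $R_+$ to $R_-$ and is essential.

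Make it normal of least weight, and write it as a sum of fundamental surfaces. These all have $\chi=0$ by Theorem~\ref{thm:JT}. One summand $A$ has non-trivial boundary on $R_+$, and hence on $R_-$. Being connected, $A$ is an annulus with non-separating boundary curves, and it has weight $2^{O(s)}$.

The verifier can check these properties of $A$. They imply that $N$ is a product if and only if $N\cut A$ is. The latter is connected and irreducible, with incompressible $R_\pm$ and non-empty sutures, so the first case applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:closed}, assume that $M$ is closed and oriented and that $\varphi$ is primitive and not fibred. In particular $M\ne S^2\times S^1$.

\smallskip
\textbf{When $M$ is irreducible.} We include a certificate of irreducibility, so a fibre could not be a sphere. Let $G$ be an lw-taut normal surface in the class $\varphi$, with support $\sigma$.

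We first bound its weight. Let $u_1,\dots,u_k$ be the primitive vectors on the extreme rays of $C_\sigma$. Their weights are $2^{O(t)}$, and hence so are the values of the classes $\eta(u_i)$ on embedded edge loops. Every non-empty surface in $C_\sigma$ has a non-zero class. So the rational polyhedron
\[
\Big\{c\in\R^k_{\ge0}:\sum_i c_i\,\eta(u_i)=\varphi\Big\}
\]
is bounded. Each of its vertices has at most $b_1(M)$ non-zero entries, which have polynomial bit length by Cramer's rule. Since $v_G=\sum c_iu_i$ for a point $c$ of this polytope, $\log w(G)$ is polynomial in the input length.

The certificate contains $v_G$ and an orientation for each normal isotopy class of components; parallel components are oriented alike, by tautness. The verifier checks that the total class is $\varphi$.

If $G$ is disconnected, some component has class outside $\{0,\varphi,-\varphi\}$, for otherwise tautness would fail. The class $\varphi$ vanishes on this component, so Lemma~\ref{lem:lift} proves that $\varphi$ is not fibred.

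If $G$ is connected, we add a certificate that $x(\varphi)=-\chi(G)$. Were $\varphi$ fibred, Lemma~\ref{lem:lift} would make $G$ a fibre. Propositions~\ref{prop:trim} and~\ref{prop:nonproduct} certify that it is not. This proves part 1.

\smallskip
\textbf{When $M$ is reducible.} Here $M$ has at least two non-trivial prime summands, which excludes fibredness. The certificate lists spheres that crush $M$ to a $0$-efficient triangulation. Comparing first homology before and after counts the deleted summands $S^2\times S^1$, $\RP^3$ and $L(3,1)$. It remains to show that at most two of the surviving components are not $S^3$, each by a separate certificate. This is possible if $3$-sphere recognition lies in \coNP.

Conversely, for a homology sphere $\Sigma$, the manifold $\Sigma\mathbin{\#}(S^2\times S^1)$ has $b_1=1$ and is fibred if and only if $\Sigma=S^3$. Together with Theorem~\ref{thm:A}, this proves part 2. When $b_1(M)=1$ there is only one class to test, up to scale, which gives the final statement.
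\end{proof}

\section{Lower bounds}

\subsection{Manifolds from Heegaard diagrams}\label{sec:diagram}

Let $\Sigma$ be a compact connected oriented surface with non-empty boundary. Let $\alpha=\alpha_1\cup\dots\cup\alpha_q$ and $\beta=\beta_1\cup\dots\cup\beta_q$ be transverse oriented multicurves in its interior, with non-singular algebraic intersection matrix. Attaching $2$-handles to $\Sigma\times[0,1]$ along $\alpha\times\{0\}$ and $\beta\times\{1\}$ gives a sutured manifold $N$. The surfaces $R_\pm$ are connected, and the restrictions $H^1(N)\to H^1(R_\pm)$ are isomorphisms. Write $R=R_-$.

Join each curve to a base point. Every point $p\in\alpha_i\cap\beta_j$ then has a sign $\varepsilon_p$ and determines an element $g_p\in\pi_1(N)$. The pair $(N,R_-)$ has $q$ cells in each of the dimensions $1$ and $2$, with boundary matrix
\[
\A_{ij}=\sum_{p\in\alpha_i\cap\beta_j}\varepsilon_p\,g_p .
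\]
For $(N,R_+)$ the matrix is transposed and each $g_p$ is inverted, up to signs. A \emph{matching} is a set of $q$ intersection points that meets every curve. Its \emph{weight} under an integral class $\psi$ on $N$ is $\sum\psi(g_p)$. Let $P_\psi(T)$ be the determinant of $\A$ after the substitution $g\mapsto T^{\psi(g)}$.

Next take loops $K_1,\dots,K_l$ in $\Sigma\setminus\alpha$ that are linearly independent in $H_1(R,\partial R;\Q)$, and put
\[
U=\{\psi\in H^1(N):\psi(K_i)=0\text{ for all }i\}.
\]
We may assume that the $K_i$ are simple. Indeed, at each self-crossing we add a handle to $\Sigma$, route one strand over it, and add the two standard curves of the handle to the list. This changes neither $U$ nor the weights, and it preserves independence.

Let $h$ be the product of the Dehn twists of $R$ along the $K_i$. The $i$-th twist changes a class $\psi$ by $\pm\psi(K_i)$ times the dual of $K_i$. These duals are independent, so $h$ fixes $\psi$ only if each twist in turn fixes it. Thus the fixed space of $h$ is $U$.

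Let $W$ be the double of $N$ along $R_+$, and let $E$ be obtained by gluing the two ends of $W$ by $h$. The boundary of $E$ consists of tori. By the Mayer--Vietoris sequence,
\[
H^1(E)=\{(\psi,k):\psi\in U,\ k\in\Q\},
\]
where $\psi$ is the restriction to $N$, and $k$ is the value on a vertical loop $u$ in $\partial E$.

Equivalently, $E$ is obtained from $\Sigma\times S^1$ by surgery along curves in distinct levels. The surgeries along $\alpha$ and $\beta$ use the surface framing, and those along the $K_i$ differ from it by $\pm1$. This has two consequences.

First, $E$ has a triangulation of size polynomial in that of $\Sigma$ and the lengths of the curves. The size is linear if vertex degrees, lengths of curves and the number of curves through a vertex are all bounded, since disjoint twisting curves can share a level.

Second, let $\mu\subset\Sigma$ be an oriented $1$-manifold dual to an integral class $\psi\in U$. The surface $\mu\times S^1$ meets each surgery curve algebraically zero times, and can be tubed off it. The result represents $(\psi,0)$, so
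\begin{equation}\label{eq:norm}
x(\psi,0)\le|\mu\cap\alpha|+|\mu\cap\beta|+\sum_i|\mu\cap K_i| .
\end{equation}

The next criterion is in the spirit of Brown's algorithm for two-generator groups \cite{Bro}. For a homomorphism $\varphi\colon G\to\Z$, the \emph{Novikov ring} consists of the formal integer sums of elements of $G$ having finitely many terms below each level of $\varphi$. By \cite{BNS,Sik}, for finitely generated $G$, the kernel of $\varphi$ is finitely generated if and only if $H_1(G;-)$ vanishes for the Novikov rings of both $\varphi$ and $-\varphi$.

\begin{proposition}[Fibred classes and extreme matchings]\label{prop:plug}
Let $\varphi=(\psi,k)$ be a non-zero integral class on $E$.
\begin{enumerate}
\item If $\varphi$ is fibred, or extends to a fibred class on a Dehn filling of $E$, then the highest and lowest coefficients of $P_\psi$ are $\pm1$.
\item If $\psi$ has a unique lightest and a unique heaviest matching, and $k>2x(\psi,0)$, then $\varphi$ is fibred.
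\end{enumerate}
\end{proposition}
\begin{proof}
For part 1, let $M$ be $E$ or the filling, and use coefficients $\Z[T^{\pm1}]$ twisted by $\varphi$. Let $Z$ be the union of $R$, $\partial E$ and any filling tori. It is connected, and $\varphi|_Z\ne0$. So $H_0(Z)$ and $H_1(M)$ are finitely generated abelian groups, and hence so is $H_1(M,Z)\cong H_1(W,\partial W)$. The fold retracts $(W,\partial W)$ onto $(N,R_-\cup\gamma)$. Therefore $H_1(N,R_-)$ is a finitely generated abelian group as well.

By the Cayley--Hamilton theorem, this module is annihilated by a monic polynomial in $T$ and by a monic polynomial in $T^{-1}$. It has a square presentation matrix with determinant $P_\psi$, which therefore divides a power of each of them. This proves part 1.

For part 2, let $\Lambda$ be the Novikov ring of $(\pi_1(W),\psi)$. Reorder the curves so that the lightest matching is diagonal, and write $\A=D(1+J)$, where $D$ is the diagonal matrix of its terms. Regard the terms of $J$ as weighted edges of a directed graph on $q$ vertices. Every directed cycle has positive weight, since otherwise there would be another matching that is at least as light. The weights in $J^m$ thus tend to infinity with $m$, and $\A$ is invertible over $\Lambda$. The heaviest matching gives the same conclusion for the matrix of the mirror copy of $(N,R_+)$. Hence the inclusion $i_0$ of one end of $W$ is a chain homotopy equivalence over $\Lambda$. Let $\rho$ be a homotopy inverse.

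The chain complex of $E$ is the mapping cone of $i_0-u\,i_1$, where $i_1$ comes from the other end. Over the Novikov ring of $\varphi$, the composite of this map with $\rho$ is homotopic to $1-\rho\,u\,i_1$. The weights of the entries of $\rho$ and $i_1$ are bounded below independently of $k$, and $\varphi(u)=k$. For large $k$ the composite is therefore invertible, by a geometric series, and $E$ is acyclic. Interchanging the ends and replacing $\psi$ by $-\psi$ gives the same for $-\varphi$. By Theorem~\ref{thm:stallings}, $(\psi,k)$ is fibred for all sufficiently large $k$.

Finally, $x(\psi,k)$ is the maximum of the functions $e(\psi,0)+k\,e(0,1)$. Their slopes are integers, and their intercepts have absolute value at most $x(\psi,0)$. So the set of maximisers is the same for all $k>2x(\psi,0)$. Theorem~\ref{thm:thurston} and the remark after it finish the proof.
\end{proof}

We obtain diagrams from bipartite graphs $\Gamma$ with signed edges. Take an oriented annulus for each vertex, and for each edge plumb the two annuli together with the prescribed sign. The cores are $\alpha$ and $\beta$, and $N$ is a handlebody with spine $\Gamma$. Hence any integer weights on the edges define a class $\psi$ that gives each matching the sum of its edge weights, up to a common constant. Adding bands to $\partial\Sigma$ does not affect this.

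\subsection{Linear size is optimal}

\begin{proof}[Proof of Theorem~\ref{thm:C}, part 1]
Replace each clause $a\vee b\vee c$ by the not-all-equal constraints $(a,b,z)$ and $(\neg z,c,f)$, where $z$ is new for each clause and $f$ is a single new variable. This gives an equivalent instance of not-all-equal $3$-SAT of linear size.

Let $\Sigma_*$ be the diagram of the graph with two vertices and nine positive edges. The cohomology of its sutured manifold has dimension $8$. It contains the $3$-dimensional subspace of classes with edge weights
\[
0,\ 0,\ y_1,\ y_2,\ y_3,\ y_1+y_2,\ y_1+y_3,\ y_2+y_3,\ y_1+y_2+y_3 .
\]
Fix five loops in $\Sigma_*\setminus\alpha$ whose common annihilator is this subspace. Fix three more loops $\xi_1,\xi_2,\xi_3$ on which these classes take the values $cy_1,cy_2,cy_3$, for one constant $c>0$.

Take a copy of $\Sigma_*$ for each constraint, with $y_i$ standing for its $i$-th literal. For every two consecutive occurrences of a variable, join the corresponding copies by a band. Through it draw a loop homologous to $\xi-\xi'$ or $\xi+\xi'$, according to whether the two literals have the same or opposite signs. Add a linear number of further bands to make the surface and its boundary connected.

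Use these loops, and the five loops of each copy, as the $K_i$. They are independent in $H_1(R;\Q)$, which equals $H_1(R,\partial R;\Q)$ since the boundary is connected. All the local data is bounded, so $E$ has $O(n+m)$ tetrahedra.

A class in $U$ assigns a number to each variable and the opposite number to its negation, and every such assignment occurs. Up to a unit,
\[
P_\psi=\prod_{\text{constraints}}\big(1+(1+T^{y_1})(1+T^{y_2})(1+T^{y_3})\big).
\]
Both extreme coefficients of a factor equal $1$ exactly when $y_1,y_2,y_3$ are non-zero and do not all have the same sign. If $E$ is fibred, part 1 of Proposition~\ref{prop:plug} thus gives a solution of the instance. Conversely, a solution gives a class $\psi$ with unique extreme matchings, and $E$ is fibred by part 2.
\end{proof}

\subsection{First Betti number two}

By a \emph{network} we mean a finite acyclic directed graph with a source and a sink, joined by at least one path, and with a pair of integers $(c_0,c_1)$ on each edge. Paths run from the source to the sink. A vector $(y_0,y_1)$ gives each edge the weight $y_0c_0+y_1c_1$. We call the vector \emph{decisive} if there is a unique lightest path and a unique heaviest path.

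\begin{proposition}[Realising a network]\label{prop:network}
From a network we can construct, in polynomial time, a closed orientable $3$-manifold $M$ and an identification $H^1(M)=\Q^2$ with the following properties. Every fibred class is decisive, and every decisive class with $y_0>0$ and $|y_1|\le y_0$ is fibred.
\end{proposition}
\begin{proof}
Form a bipartite graph with a vertex $\alpha_v$ for each $v$ other than the sink, and a vertex $\beta_v$ for each $v$ other than the source. Each edge $v\to w$ gives a positive edge $\alpha_v\beta_w$. Each inner vertex $v$ gives a negative edge $\alpha_v\beta_v$ of weight zero. Matchings correspond to paths. The matrix is a minor of $B-I$, where $B$ is the nilpotent weighted adjacency matrix of the network, so its determinant is
\begin{equation}\label{eq:paths}
\pm\sum_{\text{paths}}T^{\,\text{weight}} .
\end{equation}
In particular the intersection matrix is non-singular.

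Take the associated diagram, and add bands to make the surface and its boundary connected. The weights $c_0$ and $c_1$ define integral classes $\psi_0$ and $\psi_1$. Choose loops $e_i$ of polynomial length, disjoint from $\alpha$, that form a basis of $H_1(R;\Q)$. Choose a polynomially bounded $L$ such that $2^L$ exceeds the absolute values of all the $\psi_j(e_i)$, and of all the entries of cocycles representing the $\psi_j$.

Now take the boundary connected sum with a surface of genus $L+1$ with two boundary components. Let $a_0,b_0,\dots,a_L,b_L$ be its standard curves. Let $\partial_1$ be the new boundary circle and $\partial_2$ the other one, so that $\partial_1+\partial_2=0$ in homology. For an integer $d$ with $|d|<2^L$, let $[d]_a$ be its signed binary expansion with $a_j$ in place of $2^j$, and define $[d]_b$ likewise. As the $K_i$ we take loops of polynomial length in the classes
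\[
a_{j+1}-2a_j,\qquad b_{j+1}-2b_j,\qquad \partial_1-a_L,\qquad e_i-[\psi_0(e_i)]_a-[\psi_1(e_i)]_b .
\]
These classes are independent. Their annihilator $U$ has coordinates $y_0=\psi(a_0)$ and $y_1=\psi(b_0)$. On the original diagram $\psi=y_0\psi_0+y_1\psi_1$, and $\psi(\partial_1)=2^Ly_0$. In particular $\partial_1$ is not in the span of the $K_i$, so they remain independent in $H_1(R,\partial R;\Q)$. We can therefore form $E$.

The two basis classes of $U$ are represented by cocycles whose entries are at most $2^L$ times a polynomial in the input length. By \eqref{eq:norm} and convexity, we can compute a polynomially bounded integer $p$ such that
\[
2x(\psi,0)<p\,2^Ly_0\qquad\text{whenever } y_0>0\text{ and }|y_1|\le y_0 .
\]
Let $M$ be the filling of the two boundary tori of $E$ along the slopes $u-p\,\partial_1$ and $u+p\,\partial_2$, where $u$ denotes the vertical loop on each. This costs polynomially many tetrahedra. Both fillings impose the condition $k=p\,2^Ly_0$, so $H^1(M)$ has coordinates $(y_0,y_1)$.

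A fibred class of $M$ is decisive, by \eqref{eq:paths} and part 1 of Proposition~\ref{prop:plug}. A decisive class with $y_0>0$ and $|y_1|\le y_0$ is fibred on $E$ by part 2. It is non-zero on both boundary tori and vanishes on the filling slopes, so the fibration extends to $M$.
\end{proof}

We need a network whose lightest path reads off many digits of the slope $y_1/y_0$. The next lemma is a version of Carstensen's lower bound for parametric shortest paths \cite{Car}, following the recursive method of Mulmuley and Shah \cite{MS}. We prove it because we need the labels.

\begin{lemma}[Reading digits along a path]\label{lem:digits}
Let $r\ge1$ and $B=2^r$. In time $2^{O(r)}$ we can construct a network $\G$ with $r$ marked layers of edges, each crossed exactly once by every path, and with edges in these layers labelled by $\{0,\dots,B-1\}$, such that the following holds. For each string of $r$ labels there is a rational $\lambda\in(0,1)$ for which the lightest path for $(1,\lambda)$ is unique and reads that string.
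\end{lemma}
\begin{proof}
We use the values $\lambda=(i+\frac12)B^{-r}$ with $0\le i<B^r$. Put $n_j=\lfloor B^j\lambda\rfloor$ and $d_j=n_j-Bn_{j-1}$. The digits $(d_1,\dots,d_r)$ run through all strings.

A \emph{step} is a layer of edges $z\to z+y$ with label $0\le y<B$, between two copies of the set $\{0,\dots,2^rB\}$. For $0\le j\le r$ we build a chain $G_j$ of $2^j-1$ steps. Each edge has a cost $c$, affine in $\lambda$ with integer coefficients and integral at our values of $\lambda$, and an auxiliary integer $\nu$. We maintain the following property for every $\lambda$ and every starting point $0\le z\le(2^r-2^j)B$:
\begin{quote}
there is a unique cheapest route through $G_j$ from $z$; it ends at $z+s_j$ and its total $\nu$-value is $n_jz+\kappa_j$, where $s_j$, $\kappa_j$ and its cost depend on $\lambda$ but not on $z$.
\end{quote}
The chain $G_0$ is empty. The chain $G_{j+1}$ consists of a copy of $G_j$, a new step, and a second copy of $G_j$. Let $\pi$ equal $-\nu$ on the first copy, $+\nu$ on the second copy, and
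\[
\frac{y(y+1)}{2B}-yB^j\lambda
\]
on an edge of the new step with label $y$. The new cost is $Hc+2B^{r+1}\pi$, where $c$ is zero on the new step. We choose the integer $H$ to be more than twice the largest absolute value of $2B^{r+1}\pi$ on a route.

A cheapest route then follows the cheapest route in each copy, and these have the same $c$-cost for all $z$ and $y$. Its total $\pi$-value is
\[
n_js_j+n_jy+\frac{y(y+1)}{2B}-yB^j\lambda .
\]
This does not depend on $z$. Passing from $y-1$ to $y$ changes it by $n_j+y/B-B^j\lambda$, which is negative for $y\le d_{j+1}$ and positive for $y>d_{j+1}$. So the unique cheapest choice is $y=d_{j+1}$, and $s_{j+1}=2s_j+d_{j+1}$.

Define the new $\nu$ to be $B\nu$ on the first copy, $z'y$ on the edge $z'\to z'+y$ of the new step, and zero on the second copy. Along the cheapest route its total is
\[
B(n_jz+\kappa_j)+(z+s_j)d_{j+1}=n_{j+1}z+\kappa_{j+1},
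\]
with $\kappa_{j+1}=B\kappa_j+s_jd_{j+1}$. This completes the induction.

Let $\G$ be the part of $G_r$ reachable from $z=0$, with a sink joined to the last layer by edges of weight zero. Mark the first step added at each stage. There are $2^{O(r)}$ edges, and the costs have $O(r^3)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}, part 2]
Take $r=\lceil\sqrt n\rceil$. Each label has $r$ binary digits, so each path of $\G$ encodes a truth assignment.

For a clause $C$, form a network $\G_C$ whose vertices are those of $\G$ together with one bit, recording whether the labels read so far satisfy $C$. There is a single sink, and we double the edges that enter it from vertices where $C$ is unsatisfied. A path of $\G$ then lifts to one path of $\G_C$ if its assignment satisfies $C$, and to two paths of equal weight otherwise.

Join the networks $\G_C$ in series. Add one extra edge from the source to the sink, with $c_1=0$ and with $c_0$ so large that this edge is the unique heaviest path for every $(1,\lambda)$ with $0\le\lambda\le1$. Let $M$ be the manifold given by Proposition~\ref{prop:network}. There are $O(n^3)$ clauses, so the construction takes time $2^{O(\sqrt n)}$, and $b_1(M)=2$.

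If the formula is satisfiable, Lemma~\ref{lem:digits} gives a $\lambda$ whose unique lightest path in $\G$ encodes a satisfying assignment. Then $(1,\lambda)$ is decisive, and $M$ is fibred.

Conversely, a fibred class of $M$ is decisive. Its lightest and heaviest paths are distinct, so one of them, say the lightest, is not the extra edge. Its portion in each $\G_C$ is the unique lightest path of $\G_C$. All these portions therefore project to the same path of $\G$, and that path has only one lift to each $\G_C$. Its assignment satisfies every clause.
\end{proof}

\end{document}
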